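\documentclass[aps,prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title{Cavity spin glasses with true mode functions at a finite number of modes per atom}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that classical spins at random positions in a multimode cavity have the free energy of a Gaussian speckle model, optimized over one coherent wave. This holds for deterministic mode functions whose intensity correlations are carried by rays, at every temperature and every finite ratio of modes to atoms. For Ising spins we locate the glass transition exactly. A spherical cloud in an ideal concentric cavity has a glass phase without superradiance for every number $\alpha>0$ of modes per atom. Its transition temperature is fixed by the top eigenvalue of a weighted X-ray transform. At small $\alpha$ it exceeds the single-mode ordering temperature by an amount of order $\alpha^{2/3}$, in place of the Hopfield value $\alpha^{1/2}$.
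\end{abstract}

\maketitle

Photons in a degenerate cavity couple atomic spins through interactions of long range and variable sign. Gopalakrishnan, Lev, and Goldbart~\cite{glg} argued that $N$ randomly placed atoms coupled to $p$ modes form a spin glass once $p/N$ is large enough (see also Ref.~\cite{strack}), and small cavity spin glasses have since been built~\cite{expt}. The argument treats the mode functions as the independent patterns of a Hopfield or Cook network~\cite{ags}, and it leaves the phase boundaries schematic. The Hopfield model itself has now been solved. Ali \textit{et al.}~\cite{ali} reduced binary patterns to Gaussian patterns in an optimized field, and evaluated the result. Camilli \textit{et al.}~\cite{ccm} announced the Gaussian solution and its transition at $T_g=1+\sqrt{p/N}$.

These results do not apply to a real cavity. An atom has three random coordinates, and they fix all $p$ of its mode amplitudes. Different modes sample the cloud differently, and many superpositions of modes are beams whose amplitudes are far from Gaussian. The last fact rules out universality theorems that need a central limit theorem for every superposition~\cite{ms}. Work that retains the geometry has concerned the statistics of the couplings and numerical simulation~\cite{marsh}, or approximate spectra~\cite{sg}.

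We treat the true mode functions at finite $p/N$. We prove that the non-Gaussian content of all cavity fields has vanishing entropy per atom. Any field therefore splits into a coherent wave and a remainder that acts as Gaussian speckle, in the spirit of Berry's random waves~\cite{berry}. This gives the free energy at all temperatures for Ising, XY, and Heisenberg spins (Theorem~1), extending the reduction of Ref.~\cite{ali}. For Ising spins it gives the exact glass line (Theorem~2). We evaluate that line for the concentric cavity and find that it is not the Hopfield line.

\textit{Model.}
The positions $x_1,\dots,x_N$ are drawn independently from a distribution $\mu$. Each atom carries a unit spin $S_i\in\R^n$. The vector $v(x)\in\R^p$ lists the real mode functions, including their coupling strengths, and $v_i=v(x_i)$. The Hamiltonian is the classical form of Eq.~(5) of Ref.~\cite{glg},
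\begin{equation}
H=-\frac1{2N}\sum_{i,j}(v_i\cdot v_j)\,S_i\cdot S_j .
\end{equation}
We normalize the spin measure to one and set $\psi(h)=\ln\int e^{h\cdot S}dS$. This function is convex, nonnegative, and 1-Lipschitz. Introducing the cavity field $M\in\R^{p\times n}$ gives the partition function
\begin{equation}\label{hs}
\Z=\int\gamma(dM)\exp\sum_i\psi(M^{\top}v_i),
\end{equation}
where the entries of $M$ are independent under $\gamma$, with law $\mathcal N(0,\beta/N)$ and $\beta=1/T$. We study $f_N=N^{-1}\E\ln\Z$. Below, $|\cdot|$ is the Euclidean norm, also for $M$, and $\|\cdot\|$ is the operator norm. Constants $C$ depend on $n$, $\beta$, and a fixed $K$, for which we assume
\begin{equation}\label{h1}
K^{-1}\le\frac pN,\ \frac{|v(x)|^2}{p}\le K,\qquad \Big\|\int vv^{\top}d\mu\Big\|\le K .
\end{equation}

\textit{Homogeneous cavities and ray bundles.}
The simplest case is a periodic box containing $p$ plane waves, with wavevectors in pairs $\pm k$. The intensity correlation $(v(x)\cdot v(y))^2/p$ is then the constant $1$ plus a remainder. The Fourier coefficients of the remainder are $p^{-1}$ times the number of ways of writing a nonzero vector as $k-k'$. For a degenerate family in two dimensions they are at most $2/p$.

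In a cavity whose rays retrace themselves, the correlation is not constant. We then split the mode space into \textit{bundles}, given by orthogonal projectors $P_1,\dots,P_s$ that sum to the identity and have ranks $p_r\ge p/\ln p$. Define the intensity per mode of bundle $r$, and the speckle covariance, by
\begin{equation}
\sigma_r(x)=\frac{|P_rv(x)|^2}{p_r},\qquad \Sigma(x)=\sum_r\sigma_r(x)P_r .
\end{equation}
Thus $s\le\ln p$, $\sigma_r\le K\ln p$, $\tr\Sigma=|v|^2$, and $\int\Sigma\,d\mu\le K$. Our one structural assumption is that the bundles account for the intensity correlation. That is, the kernel
\begin{equation}\label{h2}
\Delta(x,y)=\frac1p\Big[(v(x)\cdot v(y))^2-\sum_rp_r\sigma_r(x)\sigma_r(y)\Big]
\end{equation}
has $\|\Delta\|\to0$ on $L^2(\mu)$ as $N\to\infty$. The two-dimensional box satisfies this with $s=1$, and we verify it below for the concentric cavity.

Since $p\Delta$ is the Gram kernel of the matrices $vv^{\top}-\Sigma$, every matrix $B$ obeys
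\begin{equation}\label{quad}
\int\big(v^{\top}Bv-\tr B\Sigma\big)^2d\mu\le p\,\|\Delta\|\,\|B\|_{\HS}^2 ,
\end{equation}
where HS denotes the Hilbert--Schmidt norm. For $s=1$ this is the condition familiar from the Marchenko--Pastur law~\cite{bz}.

\textit{Spin glasses and self-organization.}
Given the positions, let $g_i\sim\mathcal N(0,\Sigma(x_i))$ be independent. Let $\W_\Lambda$ be the set of $w\in\R^{p\times n}$ with $|P_rw|^2\le\Lambda p_r/N$ for all $r$; this caps the mean occupation per mode in each bundle. The speckle model in a coherent wave $c\in\R^{p\times n}$ is
\begin{equation}
G_\Lambda(c)=\frac1N\E\ln\int_{\W_\Lambda}\!\gamma(dw)\,e^{\sum_i\psi(c^{\top}v_i+w^{\top}g_i)} .
\end{equation}
Let $T_1=\limsup\|\int vv^{\top}d\mu\|$. This is the temperature at which the most strongly coupled mode, acting alone, would order Ising spins.

\textbf{Theorem 1.} \textit{Assume Eq.~(\ref{h1}) and $\|\Delta\|\to0$.}

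(a) \textit{For all $n$ and $\beta$, $\E|N^{-1}\ln\Z-f_N|\to0$ and}
\begin{equation}\label{main}
\lim_{\Lambda\to\infty}\limsup_{N\to\infty}\Big|f_N-\sup_c\Big\{G_\Lambda(c)-\frac{|c|^2}{2\beta}\Big\}\Big|=0 .
\end{equation}

(b) \textit{For $T>T_1$ and large $N$, the supremum is attained at $c=0$. Moreover, there is no superradiance: for any deterministic family of $e^{o(N)}$ unit vectors $e\in\R^p$,}
\[
\max_e\Big|\frac1N\sum_i(e\cdot v_i)S_i\Big|\to0
\]
\textit{in probability, over the positions and the Gibbs measure.}

To state the glass line, take $T>T_1$ and define $\kappa_r=\int\sigma_rd\mu$ and $\chi_r=(1-\beta\kappa_r)^{-1}$. Define also
\begin{align}
f_N^{\rm para}&=\frac1{2N}\sum_rp_r\ln\chi_r,\\
\T_N(x,y)&=\frac{\beta^2}N\sum_rp_r\chi_r^2\,\sigma_r(x)\sigma_r(y).
\end{align}

\textbf{Theorem 2.} \textit{Assume in addition that $n=1$, $T>T_1$, $\mu$ is fixed, and $\T_N\to\T$ in norm on $L^2(\mu)$. Put $\lambda(\beta)=\|\T\|$. If $\lambda<1$, then $f_N-f_N^{\rm para}\to0$. If $\lambda>1$, then $\limsup(f_N-f_N^{\rm para})<0$.}

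In the examples below $f_N^{\rm para}$ has a limit that is analytic for $T>T_1$. The solution $T_g$ of $\lambda=1$ is therefore a phase transition, and the phase at $T_1<T<T_g$ is neither paramagnetic nor superradiant. This is the characterization of the spin glass used in Ref.~\cite{glg}. For the box, $T_1=1$ and $\lambda=(p/N)\beta^2/(1-\beta)^2$, so the Hopfield line is exact. For $T>1$ its free energy is the Gaussian Hopfield one~\cite{ali,ccm}.

\textit{Concentric cavity.}
Let $\mu$ be uniform on the unit ball, centered in an ideal concentric cavity (scalar waves, full solid angle). At wavenumber $k$ the degenerate modes are
\[
v_{lm}(x)=k\sqrt{8\pi/3}\;j_l(k|x|)\,Y_{lm}(\hat x),\qquad l\ \text{even},\ l\le2k,
\]
with real $Y_{lm}$. Up to exponentially small terms,
\begin{equation}\label{sinc}
v(x)\cdot v(y)=\frac k3\Big[\frac{\sin k|x-y|}{|x-y|}+\frac{\sin k|x+y|}{|x+y|}\Big].
\end{equation}
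About $k^2/2$ of these modes reach the cloud, and we let $k^2/2N\to\alpha\in(0,\infty)$. Let $\kappa(x,y)$ be half the length of the chord of the ball through $x$ and $y$.

\textbf{Corollary.} \textit{The hypotheses of Theorem~1 hold, with $T_1=1$. For Ising spins Theorem~2 applies, with $f_N^{\rm para}\to-\alpha\int_0^1\kappa\ln(1-\beta\kappa)\,d\kappa$ and}
\begin{equation}\label{conc}
\lambda(\beta)=\frac{\alpha\beta^2}{6\pi}\,\Big\|\frac{1}{[1-\beta\kappa(x,y)]^2\,|x-y|^2}\Big\| ,
\end{equation}
\textit{where the kernel acts on the unit ball with Lebesgue measure. For every $\alpha>0$, the equation $\lambda=1$ has a unique solution $T_g>1$. As $\alpha\to0$, $T_g-1$ is bounded above and below by multiples of $\alpha^{2/3}$.}

To prove this, note first that $\int vv^{\top}d\mu$ is diagonal, with entries $(\pi/k)\int_0^ktJ_{l+1/2}^2(t)\,dt$. These decrease under $l\to l+2$, because $\int_0^ktJ_\nu^2dt=2\sum_{j\ge0}(\nu+2j+1)J_{\nu+2j+1}^2(k)$~\cite{dlmf}. The $l=0$ entry tends to $1$. With Eq.~(\ref{sinc}), this gives Eq.~(\ref{h1}) and $T_1=1$.

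To construct bundles, regard $v(x)$ as the function $k\sqrt{2/3}\cos(k\omega\cdot x)$ of the direction $\omega$, in $L^2(S^2,d\omega/4\pi)$. The phase space of the sphere consists of rays $(\omega,b)$, with impact parameter $b\perp\omega$. We use smooth compactly supported symbols $a(\omega,b)$, even in each argument, quantized at $\hbar=1/k$ on real even functions. Two standard semiclassical limits hold~\cite{zworski}:
\begin{align*}
k^{-2}\tr\prod_j\mathrm{Op}(a_j)&\to\frac1{8\pi^2}\int\prod_ja_j\,d\omega\,d^2b,\\
k^{-2}v(x)^{\top}\mathrm{Op}(a)v(x)&\to\frac13\int a(\omega,x_\perp)\frac{d\omega}{4\pi}\quad(x\ne0),
\end{align*}
where $x_\perp=x-(x\cdot\omega)\omega$.

Partition $\{|b|\le2\}$ into cells $U_r$, each the union of a small region and its reflections. Choose $a$ equal to $r$ on $U_r$, except in a thin layer at the cell boundaries. Restrict $\mathrm{Op}(a)$ to $l\le2k$, and let $P_r$ project onto the eigenvalues nearest to $r$. Let the layer shrink slowly as $k\to\infty$. By the first limit and polynomial approximation, $P_r$ is within $o(k)$ in HS norm of the quantized smoothed indicator of $U_r$. The trace-norm difference is thus $o(k^2)$, and we obtain
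\[
\frac{p_r}{k^2}\to\frac{|U_r|}{8\pi^2},\qquad
\sigma_r(x)\to\frac{2\pi}{3|U_r|}\int\mathbf 1_{U_r}(\omega,x_\perp)\,d\omega .
\]
The second convergence holds in $L^1(\mu)$, and hence in $L^2(\mu)$ by boundedness.

Let $\X\phi(\omega,b)=\frac12\int\phi(b+t\omega)\,dt$ be the X-ray transform. Then $\int\sigma_r\phi\,d\mu$ tends to the mean of $\X\phi$ on $U_r$. Consequently $k^{-2}\sum_rp_r\sigma_r\otimes\sigma_r\to\X^*\Pi\X/8\pi^2$, where $\Pi$ averages over cells. For any weight $F$ on unoriented lines, polar coordinates give
\begin{equation}\label{bp}
\int F\,(\X\phi)^2d\omega\,d^2b=\frac12\iint\frac{F\,\phi(x)\phi(y)}{|x-y|^2}\,dx\,dy .
\end{equation}
In particular, $\X$ is compact.

On the other hand, Eq.~(\ref{sinc}) gives, in operator norm,
\[
k^{-2}(v(x)\cdot v(y))^2\to\tfrac1{18}\big(|x-y|^{-2}+|x+y|^{-2}\big).
\]
Indeed, small neighborhoods of $x=\pm y$ contribute little, by Schur's test. Outside them, each oscillating term $O_k$ has $\tr(O_k^*O_k)^2\to0$ by the Riemann--Lebesgue lemma, since the phase in this trace is analytic and nonconstant. By Eq.~(\ref{bp}), the limit is $\X^*\X/8\pi^2$ on even functions and zero on odd ones. By compactness, this is also the norm limit of $\X^*\Pi\X/8\pi^2$ as the cells shrink. Refining the partition slowly with $k$ therefore gives $\|\Delta\|\to0$.

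In the same limit $\kappa_r$ becomes $\X1=(1-b^2)_+^{1/2}$, which gives the stated $f^{\rm para}$. The operator $\T_N$ converges to $(\alpha\beta^2/4\pi^2)\X^*\chi^2\X$ on even functions, where $\chi=(1-\beta\X1)^{-1}$. The top eigenfunction of $\X^*\chi^2\X$ is positive and hence even, so Eq.~(\ref{bp}) yields Eq.~(\ref{conc}).

Finally, put $\delta=1-\beta$. For $|b|\le1$, $\chi^{-1}$ lies within a factor of two of $\delta+b^2$. Testing on a ball of radius $\sqrt\delta$ shows that the norm in Eq.~(\ref{conc}) is at least a multiple of $\delta^{-3/2}$. For the converse, Cauchy--Schwarz along a line gives
\[
(\X\phi)^2\le\frac{C}{(\delta+b^2)^{1/2}}\int(\delta+|x|^2)\,\phi^2\,dt .
\]
Combining this with $\int(\delta+|x_\perp|^2)^{-5/2}d\omega\le C\delta^{-3/2}/(\delta+|x|^2)$ gives a matching upper bound. Thus $\lambda$ is comparable to $\alpha\beta^2(1-\beta)^{-3/2}$. It is continuous and increasing in $\beta$, and the Corollary follows.

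\textit{Non-Gaussian fields are rare.}
We turn to the proof of Theorem~1. For a function $|\theta(x)|\le1$, the failure of Gaussian integration by parts in the field $z\in\R^p$ is measured by the vector
\begin{equation}
R_\theta(z)=\int\theta(x)\,[iv(x)+\Sigma(x)z]\,e^{iz\cdot v(x)}d\mu .
\end{equation}
It obeys $|R_\theta(z)|\le\sqrt K+K|z|$ and need not be small. However, its range has small Gaussian width, the measure of complexity used in Ref.~\cite{width}.

\textbf{Lemma 1.} \textit{Let $g\sim\mathcal N(0,I_p)$ and fix $L$. Uniformly in $\theta$, $\E\sup_{|z|\le L}g\cdot\mathrm{Re}\,R_\theta(z)=o(\sqrt p)$, and likewise for $\mathrm{Im}\,R_\theta$.}

In this proof, constants may depend on $L$. Rescale each $P_rg$ to length $\sqrt{p_r}$ and call the result $A$. Since $\E|g-A|^2\le2s$, we may replace $g$ by $A$. Let $z(A)$ be any measurable choice with $|z|\le L$, and put
\[
Z=\sqrt p\,z(A),\quad u=\frac{v(x)}{\sqrt p},\quad a=\frac{A^{\top}\Sigma(x)Z}{p}.
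\]
It suffices to prove that
\begin{equation}\label{goal}
\int\big|\E[(A\cdot u-ia)e^{iZ\cdot u}]\big|\,d\mu\to0 .
\end{equation}

As in stochastic localization~\cite{loc}, observe $Y=\sqrt t\,Z+\xi$, where $\xi$ is independent standard Gaussian noise. An overbar denotes expectation given $Y$. For any bounded function $X$ of $A$,
\[
\nabla_Y\bar X=\sqrt t\,\mathrm{Cov}(X,Z|Y),\quad
\frac{d}{dt}\E|\bar X|^2=\E\|\mathrm{Cov}(X,Z|Y)\|_{\HS}^2 .
\]
Take $X=(A/\sqrt p,\,Z/\sqrt p,\,(A\cdot P_rZ/p)_r)$, so that $|X|^2\le1+2L^2$. Integrating over $t$ shows that every interval $[t_0,2t_0]$ contains a $t$ with
\begin{equation}\label{grad}
\E\|\nabla\bar X\|_{\HS}^2\le2(1+2L^2).
\end{equation}
Fix such a $t$. Because $\E e^{y\cdot A}\le e^{|y|^2/2}$, the entropy inequality gives $\E|\bar A|^2\le2I(A;Y)\le tL^2p$, where $I$ is mutual information.

Now fix $x$, and write $\partial=u\cdot\nabla_\xi$ and $\Phi=e^{iY\cdot u/\sqrt t}$. Define
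\[
a_1=\frac{\bar A^{\top}\Sigma\bar Z}{p},\qquad a_2=\bar a-a_1=\frac{\tr(\Sigma\nabla\bar A)}{p\sqrt t},
\]
\[
F=\bar A\cdot u-ia_1-\sqrt t\,a_2\,\xi\cdot u/|u|^2 .
\]
Averaging over $\xi$ turns $\Phi$ into $me^{iZ\cdot u}$, with $m=e^{-|u|^2/2t}\ge e^{-K/2t}$. Since $\Phi$ is a function of $Y$, we find
\begin{align*}
m\,\E[(A\cdot u-ia)e^{iZ\cdot u}]&=\E[(\bar A\cdot u-ia_1-ia_2)\Phi]\\
&=\E[F\Phi]+\sqrt t\,|u|^{-2}\E[\Phi\,\partial a_2].
\end{align*}
The second line is an integration by parts in $\xi$. The Gaussian covariance formula expresses $\mathrm{Cov}_\xi(F,\Phi)$ as an average of $\nabla F\cdot\nabla\Phi$ at two correlated points. It gives $|\E F\Phi-m\E Fe^{iZ\cdot u}|\le t^{-1/2}\E|\partial F|$. Hence the integrand of Eq.~(\ref{goal}) is at most
\begin{equation}\label{split}
\E|F|+e^{K/2t}\big(t^{-1/2}\E|\partial F|+K\sqrt t\,\E|\partial a_2|\big).
\end{equation}

We integrate Eq.~(\ref{split}) over $x$. The bound on $\E|\bar A|^2$ and Cauchy--Schwarz give $\int\E(|\bar A\cdot u|+|a_1|)\,d\mu\le C\sqrt t$. Since $A^{\top}\Sigma A/p=|u|^2\le K$, we also have $\int\E a_2^2\,d\mu\le C$. Therefore $\int\E|F|\,d\mu\le C\sqrt t$. Next,
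\[
\partial F=\Big[u^{\top}(\nabla\bar A)u-\frac{\tr\Sigma\nabla\bar A}p\Big]-i\partial a_1-\sqrt t\,(\partial a_2)\frac{\xi\cdot u}{|u|^2}.
\]
By Eqs.~(\ref{quad}) and (\ref{grad}), the bracket has mean square at most $C\|\Delta\|$. Both $a_1$ and $a_2$ are Lipschitz functions of $\bar X$, with constant $C(\ln p)^{3/2}$. Moreover $\int\E|\partial\bar X|^2d\mu\le C/p$. The derivative terms in Eq.~(\ref{split}) thus vanish as $N\to\infty$ at fixed $t_0$. Letting $t_0\to0$ proves Lemma~1.

\textit{Strong local fields.}
Atoms that happen to cluster feel large fields. The next estimate shows that they do not affect the thermodynamics. Its proof uses the symmetrization and contraction inequalities~\cite{lt}.

\textbf{Lemma 2.} \textit{Let $y_i$ stand for either $v_i$ or $g_i$, and put}
\[
U(\tau)=\sup_{|z|\le1}\frac1N\sum_i(|z\cdot y_i|-\tau)_+ .
\]
\textit{Then $\E U(0)^4\le C$, and $\E U(\tau)\le C\tau^{-1/3}$ for $\tau\ge1$.}

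In both cases $\E yy^{\top}\le K$ and $\E|y|^4\le3K^2p^2$. With independent random signs $\epsilon_i$, the two inequalities give $\|U(0)\|_4\le\sqrt K+4N^{-1}\|\sum_i\epsilon_iy_i\|_4\le C$.

Let $\mathsf Y$ be the matrix with rows $y_i$, so that $\E\tr(\mathsf Y\mathsf Y^{\top})^2\le CN^3$. Write $\mathsf Y=\mathsf Y'+\mathsf Y''$, where $\mathsf Y'$ carries the singular values below $\tau^{1/3}\sqrt N$. Then $\E\|\mathsf Y''\|_{\HS}\le CN\tau^{-1/3}$.

Let $h(y)=y^2/2\tau$ for $|y|\le\tau$, and $h(y)=|y|-\tau/2$ otherwise. This function dominates $(|y|-\tau)_+$. From $h'^2\le2h/\tau$ and $|h''|\le1/\tau$ we get, for $y=y'+y''$,
\[
|h(y)-h(y'')|\le h(y)/4+5y'^2/2\tau .
\]
Put $W=\E\sup_z\sum_ih(z\cdot y_i)$. Symmetrize, use the last bound, and apply contraction to the $\mathsf Y''$ term. This gives
\[
W\le NK/2\tau+W/2+5N\tau^{-1/3}+2\E\|\mathsf Y''\|_{\HS},
\]
which proves Lemma~2.

\textit{Reduction to speckle.}
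We prove Theorem~1 in five steps. Throughout, $\Lambda\ge2n\beta$, so that $\gamma(\W_\Lambda)\to1$.

(i)~\textit{Truncation.} Let $\Z'$ be the integral (\ref{hs}) restricted to $|M|\le L$, with $\psi$ replaced by $\psi_\tau=\min(\psi,\tau)$. The exponent in Eq.~(\ref{hs}) is at most $N\sqrt n\,U(0)|M|$, which is at most $N[|M|^2/8\beta+2\beta nU(0)^2]$. The region $|M|>L$ therefore contributes at most
\[
2^{np/2}\exp N[2\beta nU(0)^2-L^2/8\beta].
\]
For large $L$ the ball contributes at least $1/2$. On the ball, replacing $\psi$ by $\psi_\tau$ changes the exponent by at most $nNL\,U(\tau/nL)$. By Lemma~2, for $\tau\ge nL$,
\begin{equation}\label{trunc}
0\le\frac1N\E\ln\frac{\Z}{\Z'}\le\frac C{L^2}+CL\Big(\frac L\tau\Big)^{1/3}+o(1).
\end{equation}
Moving one atom changes $\ln\Z'$ by at most $\tau$, so its variance is at most $N\tau^2$. This proves self-averaging.

(ii)~\textit{Replacing modes by speckle.} Let $\ell\to\infty$ slowly with $N$, with $\ell\le\ln p$, so that the widths in Lemma~1 at radius $\ell$ are at most $\sqrt p\,\ell^{-7}$. Consider the functions $\theta=\exp(-\sum_ry_r\sigma_r)$ with $0\le y_r\le\ell$. A grid of mesh $1/p$ in the $y_r$ has $e^{O(\ln^2p)}$ points. At each point we apply Sudakov's inequality~\cite{lt}, which says that a set of Gaussian width $W$ has a $\delta$-net of size at most $e^{CW^2/\delta^2}$.

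We obtain a deterministic set $\D$ of vectors of length at most $C\ell$, with $\ln|\D|\le p/\ell^{10}$. For all such $\theta$ and all $|z|\le\ell$, the real and imaginary parts of $R_\theta(z)$ lie within $1/\ell$ of $\D$. Call $w$ \textit{incoherent} if $|w^{\top}d|\le1/\ell$ for all $d\in\D$.

Let $V$ be a subspace of $\R^p$ invariant under all $P_r$. Let $\W(V)$ consist of the incoherent $w\in\W_\Lambda$ whose columns are orthogonal to $V$. For $c$ with columns in $V$, define
\[
\Z_V(c)=\int_{\W(V)}\gamma_{V^\perp}(dw)\,e^{\sum_i\psi_\tau(c^{\top}v_i+w^{\top}v_i)},
\]
where $\gamma_{V^\perp}$ is the marginal of $\gamma$. Let $\Z_V^g(c)$ be the same integral with $w^{\top}g_i$ in place of $w^{\top}v_i$. We claim that, uniformly in $V$ and bounded $c$,
\begin{equation}\label{swap}
\E\ln\Z_V(c)-\E\ln\Z_V^g(c)=o(N).
\end{equation}

Following Ref.~\cite{ms}, replace one atom at a time. Each step compares two versions of $\E\ln\langle e^{\psi_\tau}\rangle$, where the bracket is a measure on $\W(V)$ independent of that atom. On $[1,e^\tau]$ the logarithm is a uniform limit of polynomials. It thus suffices to show, for each fixed $j$ and uniformly in $w^1,\dots,w^j\in\W(V)$, that the law of $(c^{\top}v,w^{1\top}v,\dots,w^{j\top}v)$ merges weakly with its speckle version.

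These laws have bounded second moments, so we may compare characteristic functions. Let $z$ be a fixed linear combination of the columns of $c$, and $y$ one of the columns of the $w$'s. The function
\[
\varphi(\rho)=\int e^{i(z+\rho y)\cdot v-(1-\rho^2)y^{\top}\Sigma y/2}\,d\mu
\]
runs from the speckle value at $\rho=0$ to the true value at $\rho=1$. Since $y^{\top}\Sigma z=0$, we have $\varphi'(\rho)=y\cdot R_\theta(z+\rho y)$, with $\theta$ in the above family. Incoherence makes this $O(1/\ell)$, which proves Eq.~(\ref{swap}).

(iii)~\textit{Upper bound.} Given $|M|\le L$, we construct $V$ greedily, as in the weak regularity lemma~\cite{fk}. Start from the sum of the bundles in which $|P_rM|^2>\Lambda p_r/N$. Its dimension is at most $NL^2/\Lambda$. Let $P_V$ be the projector onto $V$, and put $w=(1-P_V)M$. As long as $|w^{\top}d|>1/\ell$ for some $d\in\D$, adjoin all the vectors $P_rd$ to $V$.

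Each step lowers $|w|^2$ by at least $(C\ell^2)^{-2}$, so there are $O(\ell^4)$ steps. At the end $w\in\W(V)$ and $\dim V\le\varepsilon N$, where $\varepsilon=2L^2/\Lambda$. Only $e^{o(N)}$ subspaces can arise, and
\[
\Z'\le\sum_V\int_{|c|\le L}\gamma_V(dc)\,\Z_V(c).
\]
For $\varepsilon<1$, each integral is at most
\[
\varepsilon^{-n\varepsilon N/2}\sup_{|c|\le L}\Z_V(c)\,e^{-(1-\varepsilon)N|c|^2/2\beta}.
\]

Restrict $c$ to an $\varepsilon$-net with at most $(3L/\varepsilon)^{n\varepsilon N}$ points. This changes $\ln\Z_V(c)$ by at most $\sqrt nN\varepsilon U(0)$. By the bounded-differences inequality, the largest of $\mathcal N$ deviations $\ln\Z_V(c)-\E\ln\Z_V(c)$ exceeds $\tau\sqrt{N\ln\mathcal N}$ with probability at most $1/\mathcal N$, and has mean at most that value. At fixed $L$ and $\tau$, all these errors per atom vanish as $\Lambda\to\infty$.

Now apply Eq.~(\ref{swap}), drop incoherence, and restore $\psi$. Reinstate the integral over the component of $w$ in $V$, restricted to $\W_\Lambda$. The integrand is convex and this measure is symmetric with mass at least $1/2$. Jensen's inequality then gives
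\[
\E\ln\Z_V^g(c)\le NG_{2\Lambda}(c)+\ln2 .
\]
Together with Eq.~(\ref{trunc}), this is the upper bound in Eq.~(\ref{main}).

(iv)~\textit{Lower bound.} Fix $\Lambda$. Since $G_\Lambda(c)\le G_\Lambda(0)+\sqrt K|c|$, we may assume that $|c|\le2\beta\sqrt K$. Let $V$ be spanned by the columns of the matrices $P_rc$, so that $\dim V\le ns$. Integrating only over $|P_VM-c|\le1/p$ gives
\[
\Z\ge e^{-N|c|^2/2\beta-o(N)}\Z_V(c).
\]
By Eq.~(\ref{swap}), it remains to compare $\Z_V^g(c)$ with the unrestricted speckle model.

Consider that model, with $\psi_\tau$ in place of $\psi$. Its disorder-averaged Gibbs measure is invariant under rotations $O$ of $w$ within each bundle. For random $O$ and $w\in\W_\Lambda$, each entry of $(Ow)^{\top}d$ is sub-Gaussian with variance parameter $\Lambda|d|^2/N$. A union bound over $\D$ shows that the event
\[
\mathcal G=\{|P_Vw|\le1/\ell,\ (1-P_V)w\text{ is incoherent}\}
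\]
has averaged Gibbs probability tending to one. The same holds for its prior probability, so its Gibbs probability is always at least $e^{-N\tau}/2$. Restricting to $\mathcal G$ therefore costs $o(N)$ in $\E\ln$.

On $\mathcal G$, dropping $P_Vw$ changes the exponent by at most $\sqrt nNU(0)/\ell$. Finally, Lemma~2 shows that the cost per atom of using $\psi_\tau$ vanishes as $\tau\to\infty$. Hence $f_N\ge\sup_c\{G_\Lambda(c)-|c|^2/2\beta\}-o(1)$ for every fixed $\Lambda$, and part (a) is proved.

(v)~\textit{Absence of superradiance.} The gauge transformation $(g_i,S_i)\to(-g_i,-S_i)$ shows that the fields $c^{\top}v_i$ may be given independent random signs. Averaging over these signs inside the logarithm, and using $\cosh y\le e^{y^2/2}$, gives
\[
G_\Lambda(c)\le G_\Lambda(0)+\tfrac12\int|c^{\top}v|^2d\mu .
\]
For $T>T_1$, a coherent wave thus incurs a penalty proportional to $|c|^2$.

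Adjoin the given family of vectors $e$ to $\D$, letting $\ell$ grow more slowly if necessary. If $|M^{\top}e|>\delta$ for some $e$, then $|c|\ge\delta-1/\ell$ in step (iii). Choose $L$, $\tau$, and $\Lambda$ so that the errors in steps (i) and (iii) are much smaller than the penalty, outside an event of arbitrarily small probability. By step (iv), such $M$ then have exponentially small Gibbs weight. Given the spins, $M$ is Gaussian with mean $\beta N^{-1}\sum_iv_iS_i^{\top}$ and variance $\beta/N$ per entry. Part (b) follows.

\textit{Locating the transition.}
By Theorem~1, it suffices to prove Theorem~2 for $G_\Lambda(0)$, uniformly in large $\Lambda$. We condition on the positions. By Hoeffding's inequality, the empirical means of all $\sigma_r$ and $\sigma_r\sigma_{r'}$ are within $N^{-1/3}$ of their integrals, outside an event of superpolynomially small probability. We may therefore use empirical values for $\kappa_r$ and $\T_N$. Without the cap, the speckle partition function $\Z_\infty$ has mean $\Z_{\rm a}=\exp(Nf_N^{\rm para})$. In particular $G_\Lambda(0)\le f_N^{\rm para}+o(1)$.

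For $\lambda<1$ we use a truncated second moment, as for the Hopfield model~\cite{tal}. Averaging over the $g_i$ tilts $\gamma$ into the Gaussian measure with variance $\beta\chi_r/N$ in bundle $r$. Let $\tilde\Z$ be the integral restricted to $|P_rw|^2\le(1+\delta)\beta\chi_rp_r/N$ for all $r$. This set lies in $\W_\Lambda$ for large $\Lambda$, and $\E\tilde\Z=(1-o(1))\Z_{\rm a}$.

Two copies $w,w'$ produce the extra factor $\prod_i\cosh\sum_r\sigma_r(x_i)Q_r$, where $Q_r=w^{\top}P_rw'$. Given the norms, the $Q_r$ are independent and sub-Gaussian, with variance parameters $(1+\delta)^2p_r(\beta\chi_r/N)^2$. Using $\cosh y\le e^{y^2/2}$ and Gaussian linearization, we get
\[
\E\tilde\Z^2\le\Z_{\rm a}^2\,\big[1-(1+\delta)^2\lambda-o(1)\big]^{-s/2}
\]
for small $\delta$. The Paley--Zygmund inequality gives $\tilde\Z\ge\Z_{\rm a}/4$ with probability at least $e^{-O(s)}$. Also, $\ln\tilde\Z$ is an $O(\sqrt N)$-Lipschitz function of the standardized Gaussian couplings. Gaussian concentration then gives $\E\ln\tilde\Z\ge\ln\Z_{\rm a}-o(N)$, as required.

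For $\lambda>1$ we use the correspondence between spin glasses and planted inference~\cite{planted}. Each mode $\nu$ in bundle $r$ has a standardized column of couplings $z_\nu\in\R^N$. Let $\mathbb Q$ be the standard Gaussian law of these columns, and let $a_r\in\R^N$ have entries $S_i\sqrt{\sigma_r(x_i)/N}$, so that $|a_r|^2=\kappa_r$. Then $\Z_\infty/\Z_{\rm a}=d\mathbb P/d\mathbb Q$, where under $\mathbb P$ one draws $S$ uniformly and then draws $z_\nu\sim\mathcal N(0,1+\beta\chi_ra_ra_r^{\top})$. Define the convex increasing functions
\[
\varphi_r(y)=\tfrac12[\beta\chi_ry-\ln(1+\beta\chi_ry)],\qquad y\ge0 .
\]
The relative entropy of $\mathbb P$ to $\mathbb Q$ is $D=\sum_rp_r\varphi_r(\kappa_r)-I(S;z)$. We show that $D$ is extensive.

Choose numbers $y_r\ge0$, and put
\[
\varrho_i=\frac2N\sum_rp_r\varphi_r'(y_r)\,\sigma_r(x_i).
\]
At time $t\in[0,1]$, observe a Poisson number of columns from each bundle, with mean $tp_r$. Observe also each $S_i$ in Gaussian noise, at signal-to-noise ratio $(1-t)\varrho_i$. Let $I(t)$ be the information obtained about $S$, let $\langle\cdot\rangle$ be the posterior average, and let $q_i=\E\langle S_i\rangle^2$.

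Gaussians maximize entropy at fixed covariance. One more column therefore adds information at most
\[
\tfrac12\E\ln\det(1+\beta\chi_r\langle a_ra_r^{\top}\rangle)-\tfrac12\ln(1+\beta\chi_r\kappa_r).
\]
The matrix $\langle a_ra_r^{\top}\rangle$ has trace $\kappa_r$ and top eigenvalue at least $|\langle a_r\rangle|^2$. By convexity, the last display is at most
\[
\varphi_r(\kappa_r)-\varphi_r\Big(\frac1N\sum_i\sigma_r(x_i)q_i\Big).
\]
The scalar channels contribute $-\frac12\sum_i\varrho_i(1-q_i)$ to $I'(t)$, by the I--MMSE formula~\cite{gsv}. Bound the second $\varphi_r$ from below by its tangent at $y_r$. The terms containing $q_i$ then cancel in $I'(t)$. Since $I(0)\le\frac12\sum_i\ln(1+\varrho_i)$ and $I(1)=I(S;z)+o(N)$, we obtain
\begin{align*}
D\ge{}&\frac12\sum_i[\varrho_i-\ln(1+\varrho_i)]\\
&-\sum_rp_r[y_r\varphi_r'(y_r)-\varphi_r(y_r)]-o(N).
\end{align*}

The operator $\T$ is positive semidefinite with nonnegative kernel. As $\lambda>1$, there is a bounded $\phi\ge0$ with $(\phi,\T\phi)>\|\phi\|_2^2$. Taking $y_r=\varepsilon\int\sigma_r\phi\,d\mu$ gives
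\[
\frac DN\ge\frac{\varepsilon^2}4\big[\|\T\phi\|_2^2-(\phi,\T\phi)\big]-O(\varepsilon^3)-o(1).
\]
The bracket is positive by Cauchy--Schwarz, so $D$ is extensive.

It remains to pass from $\mathbb P$ to $\mathbb Q$. Write $2^N\Z_\infty=\sum_Se^{E(S)}$, with $E=\frac\beta2\sum_\nu(a_r\cdot z_\nu)^2$. Then $|\nabla_zE|^2\le2E$, and the Gibbs mean of $E$ is at most $\ln(2^N\Z_\infty)$. Hence $[\ln(2^N\Z_\infty)]^{1/2}$ is a 1-Lipschitz function of $z$. Given $S$, the law $\mathbb P$ is Gaussian with bounded covariance, and by gauge symmetry the law of $\Z_\infty$ does not depend on $S$. Thus $N^{-1}\ln\Z_\infty$ concentrates exponentially in $N$ under both $\mathbb P$ and $\mathbb Q$.

Let $\mathcal A$ be the event $\Z_\infty/\Z_{\rm a}\le e^{D/2}$. For some $\eta>0$,
\[
\E_{\mathbb Q}[\mathbf 1_{\mathcal A}\Z_\infty/\Z_{\rm a}]=\mathbb P(\mathcal A)\le e^{-2\eta N},\qquad\mathbb Q(\mathcal A^c)\le e^{-D/2}.
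\]
By Markov's inequality, $\Z_\infty\le\Z_{\rm a}e^{-\eta N}$ with $\mathbb Q$-probability tending to one. Concentration gives $G_\Lambda(0)\le f_N^{\rm para}-\eta+o(1)$ for every $\Lambda$, which completes the proof of Theorem~2.

\textit{Tuning and scope.}
For a cloud of radius $R$, the control parameter is $\alpha=(kR)^2/2N$, an inverse optical depth. It can be tuned through the atom number or the cloud size. At every $\alpha>0$, Ising spins in the concentric cavity enter the glass before any mode is macroscopically occupied. The exponent $2/3$ arises from rays that pass within a distance $R\sqrt{1-\beta}$ of the center, which couple to the cloud most strongly.

Several questions remain open. We have identified the glass thermodynamically and have not computed its overlap distribution. Below $T_1$, Eq.~(\ref{main}) decides the competition between glass and superradiance, but we have not solved that variational problem. Theorem~2 is proved only for Ising spins, and neither theorem covers quantum spins. Finally, the condition $\|\Delta\|\to0$ excludes interactions with a short-ranged part of finite weight, such as the local term for a thin cloud in the midplane of a confocal cavity.

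\end{document}
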